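\documentclass[11pt, twoside, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Supp}{Supp}
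\DeclareMathOperator{\gldim}{gldim}

\begin{document}

\title[Moduli spaces of Bridgeland semistable objects]{Moduli spaces of Bridgeland semistable objects in global dimension less than three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Bridgeland stability conditions of global dimension less than three on a smooth and proper category. We show that those with the full support property satisfy the mass-Hom bound conjectured by Halpern-Leistner and Robotis, so that over the complex numbers their semistable objects have proper good moduli spaces. This covers every stability condition with full support on a $2$-Calabi--Yau category, and every Serre-invariant one on a fractional Calabi--Yau category of dimension less than three. In global dimension less than two we prove the conjecture in its original form, with no numerical hypothesis.
\end{abstract}
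\maketitle

\section{Introduction}

Every construction of a moduli space of semistable sheaves begins with the fact that the semistable sheaves with given numerical invariants form a bounded family, \cite{Mar81,Sim94,Lan04}. Bridgeland's stability conditions \cite{Bri07} extend semistability to triangulated categories, but their axioms say nothing about families. Boundedness has been verified for stability conditions arising from specific constructions, first on K3 surfaces \cite{Tod08}, then on certain threefolds \cite{PT19}, and lately on all projective schemes \cite{LLL}. In the general theory of \cite{BLMNPS} it is imposed as an additional axiom. One would like to know when it follows from Bridgeland's axioms alone.

Halpern-Leistner and Robotis reduced this question to an inequality. They say that a stability condition has a \emph{mass-Hom bound} if for each object $E$ there is a constant $C_E$ such that
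\[
    \dim\Hom(E,F)\le C_E\, m(F)\quad\text{for all objects } F,
\]
where $m$ denotes the mass. They proved that in characteristic zero such a bound yields proper good moduli spaces, and they conjectured that every stability condition on a smooth and proper category has one, \cite[Theorem 2.35, Conjecture 1]{HLR}. The bound holds on the distinguished component of the stability manifold of a projective scheme \cite[Theorem 7.5]{LLL}, and for stability conditions induced from these on certain Kuznetsov components, see \cite{Wu26,ALT26}. It fails in general, by a recent example \cite{Cex}. That paper proposes a corrected conjecture for (twisted) smooth projective varieties, which assumes the support property with respect to the full numerical Grothendieck group. For numerical stability conditions this assumption is necessary, by \cite[Theorem 2.1]{Che26}.

For stability conditions which are not given by any construction, the closest result we know of is in \cite{K3}, where spaces of morphisms are bounded in terms of masses on twisted K3 surfaces. The argument there compares a space of morphisms with a moduli space of stable cones, whose dimension is computed by the Mukai pairing. We treat arbitrary stability conditions on arbitrary smooth and proper categories, subject to a bound on their \emph{global dimension} in the sense of Ikeda and Qiu, see Definition \ref{def:gldim}. This invariant equals $2$ for all stability conditions on K3 surfaces. Our result is the following.

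\begin{thm}[Theorem \ref{thm:main}, Theorem \ref{thm:moduli}]
Let $\cD$ be a smooth and proper category over a field $k$, and let $\sigma$ be a stability condition on $\cD$ with the support property with respect to some lattice of finite rank. Then $\sigma$ has a mass-Hom bound in each of the following cases:
\begin{enumerate}
    \item $\gldim\sigma<2$;
    \item $\gldim\sigma<3$ and $\sigma$ has the full support property.
\end{enumerate}
If moreover $k=\C$ and $\sigma$ is numerical, then the $\sigma$-semistable objects of a given class and phase form an algebraic stack of finite type, which has a proper good moduli space.
\end{thm}

The proof of the bound uses neither families nor deformation theory. If the bound fails, there is a sequence of objects whose masses are negligible compared with their spaces of morphisms from a generator. We apply to it elementary transformations along a fixed stable object, in the manner of Langton \cite{Lan75}. A negligible number of them moves a large quotient of each object to a phase almost one unit below that of the stable object. As a result the new sequence is asymptotically orthogonal to all semistable objects with phase in some open interval. We then show that this is impossible, by examining an object of almost minimal rank to which the sequence is not orthogonal.

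We point out two consequences.

The first concerns Calabi--Yau categories. Case (2) applies to all stability conditions with full support on any $2$-Calabi--Yau category, for instance on the Kuznetsov component of a cubic fourfold, whichever component of the stability manifold they lie in. It also applies to the Serre-invariant ones on fractional Calabi--Yau categories of dimension less than three, see Corollary \ref{cor:CY}. These include the Kuznetsov components of quartic threefolds and of cubic fivefolds and sixfolds. Their dimension exceeds two, so Serre duality no longer controls the group $\Ext^2$ of a stable object as it does on a K3 surface.

The second is that, for all stability conditions in the theorem, the mass growth of an autoequivalence equals its categorical entropy, see Corollary \ref{cor:entropy}. The comparison of these invariants goes back to \cite{DHKK,Ike21}.

The strict inequality $\gldim\sigma<3$ is essential to our argument. We make no claim about Calabi--Yau threefolds. On an arbitrary surface we obtain the conjecture of \cite{Cex} only for those components of the stability manifold on which the global dimension takes some value less than three.

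\section{Properties of the mass and of light sequences}

Let $k$ be a field and let $\cD\neq0$ be a $k$-linear triangulated category. We write
\[
    \hom(E,F)\coloneqq\dim_k\Hom(E,F),\qquad \hom^*(E,F)\coloneqq\sum_{i\in\Z}\hom(E,F[i]),
\]
and $\chi(E,F)\coloneqq\sum_i(-1)^i\hom(E,F[i])$. We assume throughout that
\begin{itemize}
    \item $\hom^*(E,F)$ is finite for all $E,F\in\cD$;
    \item $\cD$ has a Serre functor $S$, so that $\Hom(E,F)^\vee\cong\Hom(F,SE)$;
    \item $\cD$ has a classical generator $G$, i.e.\ an object contained in no proper thick subcategory.
\end{itemize}
These assumptions hold when $\cD$ is \emph{smooth and proper}, by which we mean the homotopy category of a smooth, proper, idempotent complete pretriangulated dg category over $k$.

We fix a homomorphism $v:K_0(\cD)\to\Lambda$ to a free abelian group of finite rank, and a stability condition $\sigma=(Z,\cP)$ whose central charge factors through $v$. The \emph{support property} is always assumed: for some norm on $\Lambda\otimes\R$ one has $\|v(E)\|\le|Z(E)|$ for all semistable $E$.

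We denote by $\phi^+(E)$ and $\phi^-(E)$ the largest and the smallest phase of a Harder--Narasimhan (HN) factor of $E\ne0$. The \emph{mass} $m(E)$ is the sum of the numbers $|Z(A)|$ over the HN factors $A$ of $E$. For an interval $I$, the subcategory $\cP(I)$ consists of the objects all of whose HN factors have phase in $I$. We write $E^{\ge t}$ for the step of the HN filtration of $E$ which collects the factors of phase at least $t$.

\begin{rmk}\label{rmk:standard}
The following standard facts will be used freely.
\begin{enumerate}
    \item One has $\|v(E)\|\le m(E)$ for all $E$. So for each $R$ the objects of mass at most $R$ have only finitely many central charges. It follows that the masses of non-zero objects have a minimum $m_0>0$, that each $\cP(\phi)$ has finite length, and that $\cP(\phi)\neq0$ for only countably many $\phi$.
    \item For an exact triangle $E'\to E\to E''$ one has $m(E)\le m(E')+m(E'')$, \cite[Proposition 3.3]{Ike21}.
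    \item For $w\in\R$ the category $\cP((w,w+1])$ is the heart of a bounded t-structure. In it $\phi^+$ does not increase when passing to a subobject, and $\phi^-$ does not decrease when passing to a quotient. Moreover $E^{\ge t}$ is the largest subobject of $E$ all of whose HN factors have phase at least $t$.
    \item The function
    \[
        r_w(E)\coloneqq\operatorname{Im}\big(e^{-i\pi w}Z(E)\big)
    \]
    is additive on triangles. It is positive on the non-zero objects of $\cP((w,w+1))$, where it plays the role of a rank. If $I\subset(w,w+1)$ is a compact interval and $s\coloneqq\min_{\phi\in I}\sin\pi(\phi-w)$, then
    \[
        s\,m(E)\le r_w(E)\le m(E)\quad\text{for all }E\in\cP(I).
    \]
\end{enumerate}
\end{rmk}

We measure the size of an object $F$ by
\[
    h(F)\coloneqq\hom^*(G,F)=\hom^*(F,SG).
\]
For every $E\in\cD$ there is a constant $c_E>0$ such that
\begin{equation}\label{eq:size}
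    \hom^*(E,F)\le c_E\,h(F)\quad\text{and}\quad\hom^*(F,E)\le c_E\,h(F)\quad\text{for all }F\in\cD.
\end{equation}
Indeed, the objects $E$ satisfying an inequality of the first kind form a thick subcategory containing $G$, and $\hom^*(F,E)=\hom^*(S^{-1}E,F)$. In particular $h(F)>0$ for $F\ne0$.

\begin{defn}
We say that $\sigma$ has \emph{property $(MH)$}, resp.\ \emph{property $(ME)$}, if for every $E\in\cD$ there is a constant $C_E$ such that for all $F\in\cD$
\[
    \hom(E,F)\le C_E\,m(F),\qquad\text{resp.}\qquad|\chi(E,F)|\le C_E\,m(F).
\]
\end{defn}

Property $(MH)$ is the mass-Hom bound of \cite[Definition 2.7]{HLR}, and $(ME)$ is its analogue for the Euler form. The next statement is well known, cf.\ \cite[Lemma 2.8]{HLR}, \cite[Lemma 2.12]{ALT26}.

\begin{prop}\label{prop:MH}
Property $(MH)$ holds if and only if $h(F)/m(F)$ is bounded on the semistable objects $F$. In this case $h(F)/m(F)$ is bounded on all non-zero objects, and $(ME)$ holds.
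\end{prop}
\begin{proof}
If $h/m$ is bounded on semistable objects, then it is bounded on all non-zero objects, because $h$ is subadditive and $m$ is additive along HN filtrations. Both $(MH)$ and $(ME)$ then follow from \eqref{eq:size}.

Conversely, let $F$ be semistable of phase $\phi$. By Serre duality,
\begin{equation}\label{eq:range}
    \Hom(G,F[i])\neq0\quad\Longrightarrow\quad\phi^-(G)\le\phi+i\le\phi^+(SG).
\end{equation}
So the number of non-zero terms in $h(F)$ is bounded independently of $F$. Under $(MH)$ each of them is at most $C_G\,m(F)$.
\end{proof}

\begin{rmk}\label{rmk:full}
Let $K_{num}(\cD)$ be the quotient of $K_0(\cD)$ by the kernel of $\chi$. One calls $\sigma$ \emph{numerical} if $v$ factors through $K_{num}(\cD)$. It has the \emph{full support property} if in addition $K_{num}(\cD)$ is a lattice of finite rank and the support property holds for the projection $K_0(\cD)\to K_{num}(\cD)$. Since $\chi(E,-)$ is a linear form on $K_{num}(\cD)$, the full support property implies $(ME)$. For numerical $\sigma$ the converse holds whenever $K_{num}(\cD)$ is a lattice of finite rank, because finitely many forms $\chi(E,-)$ span its dual over $\R$; this is the argument of \cite{Che26}.
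\end{rmk}

\begin{defn}[see \cite{IQ23,Qiu23}]\label{def:gldim}
The \emph{global dimension} of $\sigma$ is
\[
    \gldim\sigma\coloneqq\sup\{\phi'-\phi\mid\Hom(\cP(\phi),\cP(\phi'))\neq0\}.
\]
\end{defn}

\begin{rmk}\label{rmk:symmetries}
Two operations preserve all of the above.
\begin{enumerate}
    \item \emph{Rotation} by $t\in\R$ multiplies $Z$ by $e^{i\pi t}$ and adds $t$ to all phases.
    \item \emph{Duality} replaces $\cD$ by $\cD^{op}$, with Serre functor $S^{-1}$, generator $SG$, central charge $\overline Z$ and slicing $\cP^{op}(\phi)\coloneqq\cP(-\phi)$.
\end{enumerate}
Neither changes $m$, $h$ or $\gldim\sigma$. Hence they preserve $(MH)$, by Proposition \ref{prop:MH}. They preserve $(ME)$ as well, since $\chi(F,E)=\chi(S^{-1}E,F)$.
\end{rmk}

We now fix a non-principal ultrafilter on $\N$. Until the end of Section \ref{sect:bounds}, limits, the symbol $o(\cdot)$ and the words ``almost all $n$'' refer to this ultrafilter. Thus every bounded sequence of real numbers has a limit, and a sequence need only be defined for almost all $n$.

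\begin{defn}
A sequence $F_\bullet=(F_n)$ of non-zero objects of $\cD$ is \emph{light} if all the $F_n$ lie in $\cP(I)$ for one bounded interval $I$, and $m(F_n)=o(h(F_n))$. For such a sequence and for $E\in\cD$ we put
\[
    \rho(E)\coloneqq\lim\frac{\hom(E,F_n)}{h(F_n)},\qquad\lambda(E)\coloneqq\lim\frac{\hom(F_n,E)}{h(F_n)}.
\]
\end{defn}

These limits exist by \eqref{eq:size}. They are similar in spirit to the rank functions of \cite{CL21}. Let $\Supp\rho$ be the set of those $\phi\in\R$ for which $\rho$ does not vanish identically on $\cP(\phi)$, and define $\Supp\lambda$ in the same way. We set
\[
    \alpha(F_\bullet)\coloneqq\sup\,\Supp\rho,\qquad\beta(F_\bullet)\coloneqq\inf\,\Supp\lambda.
\]
A function $\mu$ from the objects of $\cD$ to $\R_{\ge0}$ will be called \emph{subadditive} if $\mu(0)=0$ and $\mu(E)\le\mu(E')+\mu(E'')$ for every exact triangle $E'\to E\to E''$.

\begin{prop}\label{prop:light}
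Suppose that $d\coloneqq\gldim\sigma$ is finite. Let $F_\bullet$ be a light sequence, and write $\alpha=\alpha(F_\bullet)$, $\beta=\beta(F_\bullet)$.
\begin{enumerate}
    \item The functions $\rho$ and $\lambda$ are subadditive and have non-empty supports.
    \item One has $\alpha\le\lim\phi^+(F_n)$ and $\beta\ge\lim\phi^-(F_n)$.
    \item One has $\Supp\lambda\subset[\beta,\alpha+d]$. In particular $\beta-\alpha\le d$.
    \item If $(ME)$ holds, then $\sum_i(-1)^i\lambda(E[i])=0$ for all $E$, and $\beta-\alpha\le d-1$.
\end{enumerate}
\end{prop}
\begin{proof}
Subadditivity follows from the long exact sequences. For a fixed $E$, the groups $\Hom(E[i],F_n)$ and $\Hom(F_n,E[i])$ vanish for $i$ outside a finite set independent of $n$, as in \eqref{eq:range}. Sums over $i$ therefore commute with the limit. Thus $\sum_i\rho(G[i])=1$, so $\rho\ne0$. Serre duality gives
\[
    \lambda(E)=\rho(S^{-1}E),
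\]
so $\lambda\neq0$ too. A non-zero subadditive function is non-zero on some semistable object, which proves (1). Statement (2) holds because there are no non-zero morphisms from a higher phase to a lower one.

For (3), let $E\in\cP(\phi)$ satisfy $\lambda(E)>0$, and let $Q$ be the HN factor of $S^{-1}E$ of smallest phase. Then $\Hom(S^{-1}E,Q)\ne0$, so $\Hom(Q,E)\ne0$, and therefore $\phi^-(S^{-1}E)\ge\phi-d$. On the other hand $\rho(S^{-1}E)>0$, so some HN factor of $S^{-1}E$ has phase at most $\alpha$. Hence $\phi\le\alpha+d$.

Under $(ME)$ the alternating sum in (4) is $\lim\chi(S^{-1}E,F_n)/h(F_n)=0$. So if $E$ is semistable and $\lambda(E)>0$, then $\lambda(E[i])>0$ for some odd $i$. Thus $[\beta,\alpha+d]$ has length at least $1$.
\end{proof}

We end this section with the main examples of small global dimension. If $E$ and $F$ are semistable and $\Hom(E,F)\neq0$, then $\Hom(F,SE)\ne0$. Hence
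\begin{equation}\label{eq:gldim}
    \gldim\sigma\le\sup\{\phi^+(SE)-\phi\mid\phi\in\R,\ 0\ne E\in\cP(\phi)\}.
\end{equation}

\begin{example}\label{ex:CY2}
If $\cD$ is $2$-Calabi--Yau, i.e.\ $S\cong[2]$, then every stability condition on $\cD$ has global dimension $2$.
\end{example}

\begin{example}\label{ex:fractional}
Suppose that $\cD$ is fractional Calabi--Yau of dimension $p/q$, i.e.\ $S^q\cong[p]$ with $q>0$. Let $\sigma$ be \emph{Serre-invariant}, which means that $S\sigma$ lies in the $\widetilde{\mathrm{GL}}{}^+_2(\R)$-orbit of $\sigma$. Then $S\cP(\phi)=\cP(f(\phi))$ for an increasing homeomorphism $f$ of $\R$ with $f(\phi+1)=f(\phi)+1$. We claim that $\gldim\sigma<\ell$ for every integer $\ell>p/q$.

Suppose that $f(\phi_0)\ge\phi_0+\ell$ for some $\phi_0$, and choose $\psi\ge\phi_0$ with $\cP(\psi)\neq0$. Then
\[
    \psi+jp=f^{jq}(\psi)\ge f^{jq}(\phi_0)\ge\phi_0+jq\ell
\]
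for all $j>0$, which is absurd. So the continuous periodic function $f(\phi)-\phi$ has maximum less than $\ell$, and the claim follows from \eqref{eq:gldim}.

The Kuznetsov component of a smooth complex hypersurface of degree $b$ in $\mathbb P^n$, where $3\le b\le n$, satisfies $S^b\cong[(n+1)(b-2)]$, \cite[Corollary 4.1]{Kuz19}. For cubics of dimension $3$, $4$, $5$ and $6$ its dimension is $5/3$, $2$, $7/3$ and $8/3$ respectively. For quartic threefolds it is $5/2$.
\end{example}

\section{Elementary transformations of light sequences}

An elementary transformation of $F$ along a stable object $T$ is the kernel of a non-zero morphism $F\to T$. As in Langton's method \cite{Lan75}, we iterate such transformations until a descending chain of subobjects becomes stationary. The point is that the number of steps is bounded in terms of $m(F)$, however large $\Hom(F,T)$ may be.

\begin{lem}\label{lem:elementary}
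Let $0<\eps<1$ and $s\coloneqq\sin(\pi\eps/2)$. Let $T$ be a stable object of phase $1$ and let $F\in\cP([\eps,1])$. Then in the heart $\cA\coloneqq\cP((0,1])$ there exist a quotient $F\to Q$ and an exact sequence
\[
    0\to K\to Q\to T^{\oplus a}\to0
\]
such that
\begin{enumerate}
    \item every morphism $F\to T$ factors through $Q$;
    \item $K\in\cP((0,\eps))$;
    \item $m(Q)\le m(F)/s$ and $a\le m(F)/(s\,m_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\operatorname{Im}Z$ is non-negative on $\cA$ and vanishes exactly on $\cP(1)$. So all subobjects and quotients of $T$ in $\cA$ lie in $\cP(1)$, and $T$ is simple in $\cA$. Put $r\coloneqq r_{\eps/2}$, so that $s\,m\le r\le m$ on $\cP([\eps,1])$.

We construct morphisms $f_1,f_2,\ldots$ from $F$ to $T$ inductively. Set $F^0\coloneqq F$ and, once $f_1,\ldots,f_j$ are chosen,
\[
    L^j\coloneqq\Ker\big((f_1,\ldots,f_j):F\to T^{\oplus j}\big),\qquad F^j\coloneqq(L^j)^{\ge\eps}.
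\]
We also put $L^0\coloneqq F$. If some morphism $F\to T$ does not vanish on $F^j$, we take it as $f_{j+1}$. Otherwise we stop.

The object $F^{j+1}$ is a subobject of $L^j$ lying in $\cP([\eps,1])$, so it is contained in $F^j$. The inclusion is strict, because $f_{j+1}$ vanishes on $F^{j+1}$ and not on $F^j$. Being a quotient of $F^j$, the non-zero object $F^j/F^{j+1}$ lies in $\cP([\eps,1])$. Hence
\[
    0\le r(F^{j+1})\le r(F^j)-s\,m_0.
\]
The construction therefore stops at some $j\le m(F)/(s\,m_0)$.

For this $j$ we set $Q\coloneqq F/F^j$ and $K\coloneqq L^j/F^j$. Then (1) and (2) hold by construction. The quotient $Q/K\cong F/L^j$ is a subobject of $T^{\oplus j}$, so it is isomorphic to $T^{\oplus a}$ for some $a\le j$. Finally $Q\in\cP([\eps,1])$, whence $s\,m(Q)\le r(Q)\le r(F)\le m(F)$.
\end{proof}

\begin{prop}\label{prop:gap}
Let $F_\bullet$ be a light sequence of semistable objects whose phases have limit $\psi$, and suppose that $\beta(F_\bullet)<\psi+1$. Then for every $\eps>0$ there exist $t\in\R$ and a light sequence $K_\bullet$ such that
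\[
    K_n\in\cP((t,t+\eps))\qquad\text{and}\qquad\beta(K_\bullet)\ge t+1-\eps.
\]
\end{prop}
\begin{proof}
Let $\lambda$ and $\beta$ be attached to $F_\bullet$. By the definition of $\beta$ and the subadditivity of $\lambda$, there is a stable object $T$ with $\lambda(T)>0$ whose phase is less than $\min(\beta+\eps,\psi+1)$. After a rotation we may assume that this phase is $1$. Then
\[
    0<\psi\le\beta\le1\qquad\text{and}\qquad\beta>1-\eps.
\]
We will prove the statement with $t=0$.

Put $\eps'\coloneqq\min(\eps,\psi/2)$. For almost all $n$ the phase of $F_n$ is at least $\eps'$, and it is at most $1$ because $\Hom(F_n,T)\ne0$. Lemma \ref{lem:elementary}, applied with $\eps'$, gives quotients $F_n\to Q_n$ and exact sequences
\[
    0\to K_n\to Q_n\to T^{\oplus a_n}\to0
\]
in $\cA=\cP((0,1])$. Here $K_n\in\cP((0,\eps))$, and both $a_n$ and $m(Q_n)$ are $o(h(F_n))$. By \eqref{eq:size}, for almost all $n$
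\begin{equation}\label{eq:large}
    c_T\,h(Q_n)\ge\hom(Q_n,T)=\hom(F_n,T)\ge\tfrac12\lambda(T)\,h(F_n).
\end{equation}
Since $|h(K_n)-h(Q_n)|\le a_n\,h(T)$, it follows from \eqref{eq:large} that there is a constant $c>0$ with
\[
    h(K_n)\ge c\,h(F_n)\quad\text{for almost all }n.
\]
Moreover $m(K_n)\le m(Q_n)+a_n\,m(T)=o(h(F_n))$. Thus $K_\bullet$ is light.

Now let $E$ be semistable of phase $\phi<1-\eps$. We have to show that $\hom(K_n,E)=o(h(K_n))$. If $\phi\le0$, then $\Hom(K_n,E)=0$. If $\phi>0$, then $E\in\cA$, so $\Hom(Q_n,E)$ injects into $\Hom(F_n,E)$. Therefore
\[
    \hom(K_n,E)\le\hom(F_n,E)+a_n\hom(T,E[1]).
\]
The right-hand side is $o(h(F_n))$, because $\phi<\beta$ gives $\lambda(E)=0$. This proves that $\beta(K_\bullet)\ge1-\eps$.
\end{proof}

\section{Existence of mass-Hom bounds}\label{sect:bounds}

We first prove a linear bound for the morphisms to one well-chosen object. We then combine it with Proposition \ref{prop:gap} to exclude light sequences.

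\subsection{Objects of almost minimal rank}

If there are no semistable objects with phase in $(-\eta,0)$, then for $w\in(-\eta,0)$ the heart $\cP((w,w+1])$ has finite length, and morphisms to a simple object are bounded by the length. The following lemma is a substitute for this remark when such semistable objects exist but are invisible to a subadditive function. It needs no assumption on the global dimension.

\begin{lem}\label{lem:window}
Let $0<\eta<1$. Let $\mu$ be a subadditive function which vanishes on $\cP((-\eta,0))$ and on $\cP((1-\eta,1))$, but not on $\cP([0,1-\eta])$. Then there exist an object $N$ with $\mu(N)>0$ and a constant $C$ such that
\[
    \hom(F,N)\le C\,m(F)\quad\text{for all }F\in\cP([0,1-\eta]).
\]
\end{lem}
\begin{proof}
Choose $w\in(-\eta,0)$ with $\cP(w)=0$. We work in the heart
\[
    \cB\coloneqq\cP((w,w+1])=\cP((w,w+1)).
\]
The function $r\coloneqq r_w$ is positive on its non-zero objects. Set
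\[
    r_0\coloneqq\inf\{r(E)\mid E\in\cB,\ \mu(E)>0\}.
\]
If $E\in\cB$ and $\mu(E)>0$, then $\mu$ is positive on some HN factor of $E$, and the phase of this factor lies in $[0,1-\eta]$. So the infimum may be taken over $\cP([0,1-\eta])$ only.

Before choosing $N$ we fix some constants, in the order in which they are listed.
\begin{itemize}
    \item Let $R_0$ bound the mass of all $E\in\cP([0,1-\eta])$ with $r(E)\le r_0+1$. It exists by Remark \ref{rmk:standard}(4).
    \item Let $R_1\coloneqq R_0/\min_{\phi\in[w,w/2]}|\sin\pi\phi|$.
    \item Let $w_1\in(w,w/2)$ be such that no semistable object of mass at most $R_1$ has phase in $(w,w_1)$. It exists by Remark \ref{rmk:standard}(1).
    \item Let $R_2$ bound the mass of all $E\in\cP([w_1,1-\eta])$ with $r(E)\le r_0+1$.
    \item Let $\delta\in(0,1)$ be such that $r(E)\ge\delta$ for all non-zero $E\in\cB$ of mass at most $R_0+R_2$. It exists again by Remark \ref{rmk:standard}(1).
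\end{itemize}
Now take $N\in\cP([0,1-\eta])$ with $\mu(N)>0$ and $r(N)<r_0+\delta$. Note that $m(N)\le R_0$. We prove three claims.

\smallskip
\emph{(a) Every non-zero morphism $E\to N$ with $E\in\cP([w_1,1-\eta])$ is surjective in $\cB$.}

Its image $I$ is a quotient of $E$ and a subobject of $N$. So $I\in\cP([w_1,1-\eta])$ and $r(I)\le r_0+1$. Hence $m(I)\le R_2$ and $m(N/I)\le R_0+R_2$. Suppose that $N/I\ne0$. Then $r(I)$ and $r(N/I)$ are both at least $\delta$. Their sum is less than $r_0+\delta$, so both are less than $r_0$. This gives $\mu(I)=\mu(N/I)=0$, which contradicts $\mu(N)>0$.

\smallskip
\emph{(b) One has $\Hom(E,N)=0$ for all $E\in\cP([w_1,0))$.}

A non-zero morphism $E\to N$ would be surjective by (a), with kernel $L\in\cP((w,0))$. Then $E\in\cP((-\eta,0))$ and $L[1]\in\cP((1-\eta,1))$. The triangle $E\to N\to L[1]$ would give $\mu(N)=0$.

\smallskip
\emph{(c) If $F\in\cP([0,1-\eta])$, then the kernel $L$ of any non-zero morphism $F\to N$ lies in $\cP([w_1,1-\eta])$.}

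By (a) we have $F/L\cong N$. We may assume that $L\ne0$. Then $\phi^+(L)\le1-\eta$, since $L\subset F$. Let $L\to Q$ be the HN quotient of smallest phase $\phi$, and suppose that $\phi<w_1$. Dividing $F$ by the kernel of $L\to Q$ we get an exact sequence
\[
    0\to Q\to F'\to N\to0
\]
in $\cB$. As a quotient of $F$, the object $F'$ lies in $\cP([0,w+1))$, so $\operatorname{Im}Z(F')\ge0$. Therefore
\[
    m(Q)\,|\sin\pi\phi|=-\operatorname{Im}Z(Q)\le\operatorname{Im}Z(N)\le R_0.
\]
Since $\phi\in(w,w/2)$, this yields $m(Q)\le R_1$, contrary to the choice of $w_1$.

\smallskip
Finally we show, by induction on $\lfloor r(F)/r(N)\rfloor$, that
\begin{equation}\label{eq:linear}
    \hom(F,N)\le\hom(N,N)\,\frac{r(F)}{r(N)}\quad\text{for all }F\in\cP([0,1-\eta]).
\end{equation}
There is nothing to prove if $\Hom(F,N)=0$, and by (a) this is the case when $r(F)<r(N)$. Otherwise choose a surjection $F\to N$, with kernel $L$, and put $F_1\coloneqq L^{\ge0}$. Then $F_1\in\cP([0,1-\eta])$ and $r(F_1)\le r(F)-r(N)$. By (c) we have $L/F_1\in\cP([w_1,0))$, so $\Hom(L/F_1,N)=0$ by (b). Hence
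\[
    \hom(F,N)\le\hom(N,N)+\hom(L,N)\le\hom(N,N)+\hom(F_1,N),
\]
and \eqref{eq:linear} follows from the induction hypothesis for $F_1$. As $r(F)\le m(F)$, we may take $C=\hom(N,N)/r(N)$.
\end{proof}

\subsection{Non-existence of light sequences}

\begin{thm}\label{thm:main}
Let $\cD$ be a $k$-linear triangulated category with finite $\hom^*$, a Serre functor and a classical generator. Let $\sigma$ be a stability condition on $\cD$ with the support property.
\begin{enumerate}
    \item If $\gldim\sigma<2$, then $\sigma$ has property $(MH)$.
    \item If $\gldim\sigma<3$, then $\sigma$ has property $(MH)$ if and only if it has property $(ME)$. In particular $(MH)$ holds if $\sigma$ has the full support property.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:MH} and Remark \ref{rmk:full}, in case (2) we only need to deduce $(MH)$ from $(ME)$. We put $e=0$ in case (1), and $e=1$ in case (2), where we assume $(ME)$. Then $d\coloneqq\gldim\sigma<2+e$, and we may choose $\eps,\eta\in(0,1/2)$ with
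\begin{equation}\label{eq:choice}
    d+2\eps+\eta\le2+e.
\end{equation}

Suppose that $(MH)$ fails. By Proposition \ref{prop:MH} there are semistable objects $F_n$ with $h(F_n)\ge n\,m(F_n)$. After shifting them we may assume that their phases lie in $(0,1]$, so that $F_\bullet$ is light. Let $\psi$ be the limit of these phases. Proposition \ref{prop:light} gives
\[
    \alpha(F_\bullet)\le\psi\le\beta(F_\bullet)\qquad\text{and}\qquad\beta(F_\bullet)-\alpha(F_\bullet)\le d-e<2.
\]
So at least one of the numbers $\beta(F_\bullet)-\psi$ and $\psi-\alpha(F_\bullet)$ is less than $1$. The duality of Remark \ref{rmk:symmetries} preserves light sequences and exchanges $\rho$ with $\lambda$, so it replaces $(\alpha,\psi,\beta)$ by $(-\beta,-\psi,-\alpha)$. We may therefore assume that $\beta(F_\bullet)<\psi+1$.

Proposition \ref{prop:gap} now provides a light sequence $K_\bullet$ in $\cP((t,t+\eps))$ with $\beta(K_\bullet)\ge t+1-\eps$. We pass to the opposite category and then rotate by $t+\eps$. From here on all notation refers to the resulting category and stability condition, which satisfy the same hypotheses. We have
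\[
    K_n\in\cP((0,\eps))\subset\cP([0,1-\eta])\qquad\text{and}\qquad\alpha(K_\bullet)\le-1+2\eps.
\]
Let $\lambda$ be the function attached to $K_\bullet$. By Proposition \ref{prop:light}(2), (3) and by \eqref{eq:choice},
\begin{equation}\label{eq:support}
    \Supp\lambda\subset[0,\,d-1+2\eps]\subset[0,\,1+e-\eta].
\end{equation}

We check that $\lambda$ satisfies the hypotheses of Lemma \ref{lem:window}. For $e=0$ this follows at once from \eqref{eq:support}, as $\Supp\lambda$ is not empty. Let $e=1$, and let $E$ be semistable with phase in $[0,1)$. By \eqref{eq:support} we have $\lambda(E[i])=0$ for $i\notin\{0,1\}$. So Proposition \ref{prop:light}(4) gives
\[
    \lambda(E)=\lambda(E[1]).
\]
If the phase of $E$ lies in $(1-\eta,1)$, the right-hand side is zero by \eqref{eq:support}. Thus $\lambda$ vanishes on $\cP((1-\eta,1))$. It also vanishes on $\cP((-\eta,0))$, by \eqref{eq:support}. If it vanished on $\cP([0,1-\eta])$ as well, the same equality would make it vanish on $\cP([0,2))$, and its support would be empty.

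In both cases Lemma \ref{lem:window} yields an object $N$ with $\lambda(N)>0$ and a constant $C$ with $\hom(K_n,N)\le C\,m(K_n)$. Since $K_\bullet$ is light, the latter gives
\[
    \lambda(N)=\lim\frac{\hom(K_n,N)}{h(K_n)}\le C\lim\frac{m(K_n)}{h(K_n)}=0,
\]
a contradiction.
\end{proof}

\begin{cor}\label{cor:component}
Suppose that the connected component of $\sigma$ in the stability manifold contains a stability condition $\tau$ such that either $\gldim\tau<2$, or $\gldim\tau<3$ and $\tau$ has the full support property. Then $\sigma$ has property $(MH)$.
\end{cor}
\begin{proof}
Two points of a connected component are at finite distance for Bridgeland's generalised metric, \cite[Proposition 8.1]{Bri07}. So the ratio of their mass functions is bounded above and away from zero. Hence $(MH)$ passes from $\tau$ to $\sigma$.
\end{proof}

\begin{rmk}
Suppose that $K_{num}(\cD)$ is a lattice of finite rank. By Theorem \ref{thm:main}(1), Proposition \ref{prop:MH} and Remark \ref{rmk:full}, a numerical stability condition of global dimension less than two automatically has the full support property.
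\end{rmk}

\section{The good moduli space $M_\sigma(\gamma,\phi)$}

In this section $k=\C$ and $\cD$ is smooth and proper. For $\gamma\in\Lambda$ and $\phi\in\R$ we denote by $\cM_\sigma(\gamma,\phi)$ the stack of $\sigma$-semistable objects of class $\gamma$ and phase $\phi$. The passage from mass-Hom bounds to moduli spaces is made by the following theorem of Halpern-Leistner and Robotis, which builds on the existence criterion of \cite{AHLH}.

\begin{thm}[see Theorem 2.35 in \cite{HLR}]\label{thm:HLR}
Let $\sigma$ be a numerical stability condition with property $(MH)$ on a smooth and proper category over $\C$. Then $\cM_\sigma(\gamma,\phi)$ is an algebraic stack of finite type with affine diagonal, and it has a proper good moduli space.
\end{thm}

\begin{thm}\label{thm:moduli}
Let $\sigma$ be a numerical stability condition on $\cD$ satisfying the hypothesis of Corollary \ref{cor:component}. Then for all $\gamma$ and $\phi$ the stack $\cM_\sigma(\gamma,\phi)$ is algebraic and of finite type, and it has a proper good moduli space $M_\sigma(\gamma,\phi)$.
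\end{thm}
\begin{proof}
Combine Corollary \ref{cor:component} with Theorem \ref{thm:HLR}.
\end{proof}

\begin{cor}\label{cor:CY}
Let $\sigma$ be a numerical stability condition on $\cD$, and suppose that one of the following holds:
\begin{enumerate}
    \item $\cD$ is $2$-Calabi--Yau and $\sigma$ has the full support property;
    \item $\cD$ is fractional Calabi--Yau of dimension less than $3$, and $\sigma$ is Serre-invariant and has the full support property;
    \item $\cD$ is fractional Calabi--Yau of dimension less than $2$, and $\sigma$ is Serre-invariant.
\end{enumerate}
Then every stability condition in the connected component of $\sigma$ has a mass-Hom bound and proper good moduli spaces of semistable objects.
\end{cor}
\begin{proof}
By Examples \ref{ex:CY2} and \ref{ex:fractional} we have $\gldim\sigma<3$ in the first two cases and $\gldim\sigma<2$ in the third. So Corollary \ref{cor:component} and Theorem \ref{thm:moduli} apply.
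\end{proof}

We conclude with the application to entropy. For $t\in\R$ put $m_t(E)\coloneqq\sum_j|Z(A_j)|\exp(t\phi_j)$, where the $A_j$ are the HN factors of $E$ and the $\phi_j$ their phases. Let $\Phi$ be an autoequivalence of the dg category underlying $\cD$. By \cite[Theorem 3.5]{Ike21} and \cite[Theorem 2.6]{DHKK}, its mass growth and its categorical entropy are given by
\begin{align*}
    h_{\sigma,t}(\Phi)&=\limsup_{n\to\infty}\frac1n\log m_t(\Phi^nG),\\
    h_t(\Phi)&=\lim_{n\to\infty}\frac1n\log\sum_{j\in\Z}\hom(G,\Phi^nG[j])\exp(-jt),
\end{align*}
and they satisfy $h_{\sigma,t}(\Phi)\le h_t(\Phi)$. For derived categories of smooth projective varieties, Yoshida \cite{Yos26} showed that a mass-Hom bound forces equality. The same reasoning applies here.

\begin{cor}\label{cor:entropy}
If $\sigma$ satisfies the hypothesis of Corollary \ref{cor:component}, then $h_{\sigma,t}(\Phi)=h_t(\Phi)$ for all $\Phi$ and all $t\in\R$.
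\end{cor}
\begin{proof}
By Corollary \ref{cor:component} and \eqref{eq:range}, for each $t$ there is a constant $C_t$ such that
\[
    \sum_{j\in\Z}\hom(G,F[j])\exp(-jt)\le C_t\,m_t(F)
\]
for all semistable $F$. The left-hand side is subadditive and the right-hand side is additive along HN filtrations, so the inequality holds for all $F$. Taking $F=\Phi^nG$ gives $h_t(\Phi)\le h_{\sigma,t}(\Phi)$.
\end{proof}

\begin{thebibliography}{DHKK14}

\bibitem[AHLH23]{AHLH}
Jarod Alper, Daniel Halpern-Leistner, and Jochen Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023), no.~3, 949--1038.

\bibitem[ALT26]{ALT26}
Anibal Aravena, Peize Liu, and Jenia Tevelev, \emph{Gepner stability conditions on hypersurface categories}, arXiv:2611.05350.

\bibitem[BLM$^+$21]{BLMNPS}
Arend Bayer, Mart\'i Lahoz, Emanuele Macr\`i, Howard Nuer, Alexander Perry, and Paolo Stellari, \emph{Stability conditions in families}, Publ. Math., Inst. Hautes \'Etud. Sci. \textbf{133} (2021), 157--325.

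\bibitem[Bri07]{Bri07}
Tom Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. Math. (2) \textbf{166} (2007), no.~2, 317--345.

\bibitem[Che26]{Che26}
Yiran Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.

\bibitem[CL21]{CL21}
Joseph Chuang and Andrey Lazarev, \emph{Rank functions on triangulated categories}, J. Reine Angew. Math. \textbf{781} (2021), 127--164.

\bibitem[Con26]{K3}
\emph{Connected components of spaces of stability conditions on twisted K3 surfaces}, preprint, arXiv:2612.44494.

\bibitem[Cou26]{Cex}
\emph{A counterexample to the mass-Hom bound conjecture}, preprint, arXiv:2612.34546.

\bibitem[DHKK14]{DHKK}
George Dimitrov, Fabian Haiden, Ludmil Katzarkov, and Maxim Kontsevich, \emph{Dynamical systems and categories}, The influence of Solomon Lefschetz in geometry and topology, Contemp. Math., vol. 621, Amer. Math. Soc., 2014, pp.~133--170.

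\bibitem[HLR25]{HLR}
Daniel Halpern-Leistner and Antonios-Alexandros Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.

\bibitem[Ike21]{Ike21}
Akishi Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. \textbf{244} (2021), 136--157.

\bibitem[IQ23]{IQ23}
Akishi Ikeda and Yu Qiu, \emph{$q$-stability conditions on Calabi--Yau-$\mathbb X$ categories}, Compos. Math. \textbf{159} (2023), no.~7, 1347--1386.

\bibitem[Kuz19]{Kuz19}
Alexander Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019), 239--267.

\bibitem[Lan75]{Lan75}
Stacy~G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. Math. (2) \textbf{101} (1975), 88--110.

\bibitem[Lan04]{Lan04}
Adrian Langer, \emph{Semistable sheaves in positive characteristic}, Ann. Math. (2) \textbf{159} (2004), no.~1, 251--276.

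\bibitem[LLL$^+$26]{LLL}
Chunyi Li, Zhiyu Liu, Ziqi Liu, Emanuele Macr\`i, Alexander Perry, Paolo Stellari, and Xiaolei Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem[Mar81]{Mar81}
Masaki Maruyama, \emph{On boundedness of families of torsion free sheaves}, J. Math. Kyoto Univ. \textbf{21} (1981), 673--701.

\bibitem[PT19]{PT19}
Dulip Piyaratne and Yukinobu Toda, \emph{Moduli of Bridgeland semistable objects on 3-folds and Donaldson--Thomas invariants}, J. Reine Angew. Math. \textbf{747} (2019), 175--219.

\bibitem[Qiu23]{Qiu23}
Yu Qiu, \emph{Global dimension function on stability conditions and Gepner equations}, Math. Z. \textbf{303} (2023), arXiv:1807.00010.

\bibitem[Sim94]{Sim94}
Carlos~T. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety. I}, Publ. Math., Inst. Hautes \'Etud. Sci. \textbf{79} (1994), 47--129.

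\bibitem[Tod08]{Tod08}
Yukinobu Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. \textbf{217} (2008), no.~6, 2736--2781.

\bibitem[Wu26]{Wu26}
Dongjian Wu, \emph{Construction of stability conditions on some Kuznetsov components}, arXiv:2611.02388.

\bibitem[Yos26]{Yos26}
Tomoki Yoshida, \emph{Orbits in stability manifolds and categorical entropy: applications to varieties with finite Albanese morphisms}, arXiv:2609.27377.

\end{thebibliography}

\end{document}
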